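\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{itemize}\item[(#1)]{\sl #2}\end{itemize}\noindent\ignorespaces}

\begin{document}
\title{A short proof of the linear bound for\\ $4$-critical graphs of girth five in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a cycle in a planar graph $G$ of girth at least five. We give a short
proof that $C$ lies in a subgraph on at most $195|V(C)|$ vertices all of whose
$3$-colorings extend to $G$. This implies a theorem of Dvo\v{r}\'ak, Kr\'al' and
Thomas. The argument simplifies one of Postle. It relies only on Euler's formula
and on Thomassen's $3$-list-coloring theorem.
\end{abstract}

\section{Introduction}

This paper concerns the extension of a $3$-coloring from a cycle to the rest of a
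plane graph with no short cycles. The subject begins with a theorem of
Gr\"otzsch~\cite{Gro}.

\begin{theorem}
Three colors suffice to color any planar graph without triangles.
\end{theorem}

On other surfaces this fails, but Thomassen~\cite{ThoSurf} showed that each
surface carries only finitely many minimal obstructions of girth at least five.
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT3} bounded their size linearly in the
genus, on the way to solving Havel's problem~\cite{DKT5}. The planar core of that
work is the main theorem of~\cite{DKT2}.

\begin{theorem}\label{thm:main}
Suppose that $C$ is a cycle in a plane graph $G$ of girth at least five, and that
a $3$-coloring $\phi$ of $C$ has no extension to $G$. Then $\phi$ has no extension
to some subgraph $H$ with $C\subseteq H\subseteq G$ and $|V(H)|\le1715|V(C)|$.
\end{theorem}

We know of three proofs. The original one combines discharging, twelve reducible
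configurations, a system of face weights, and the classification of critical
graphs with a precolored cycle of length at most twelve. Dvo\v{r}\'ak and
Kawarabayashi~\cite{DK} obtained a list-coloring version, with the constant $37/3$
for facial cycles, by first proving a technical strengthening of
Theorem~\ref{thm:tho} below. The closest to ours is the proof of
Postle~\cite{Pos}, which covers lists and also two precolored cycles. For one
cycle it derives from Theorem~\ref{thm:tho} a chain of three structure lemmas for
critical graphs. The last of them has five outcomes, two of which may appear only
after the precolored subgraph has been enlarged once or twice by ``relaxations''.
These outcomes are then excluded in an induction over critical graphs.

We give a short proof of the following statement, which clearly implies
Theorem~\ref{thm:main}. The novelty claimed is in the proof only.

\begin{theorem}\label{thm:all}
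Every cycle $C$ in a planar graph $G$ of girth at least five lies in an induced
subgraph $H$ such that $|V(H)|\le195|V(C)|$ and every $3$-coloring of $H$ extends
to $G$.
\end{theorem}

We show that a coloring of a connected set $S$ extends whenever no set attached to
$S$ is too dense, and we let $H$ be a connected subgraph containing $C$ that
minimizes $162|V(H)|-97|E(H)|$. This subgraph is small because $162/97>5/3$.

Much of the method is borrowed. From Postle~\cite{Pos} we take the idea of
perturbing $5|V|-3|E|$ by multiples of the number of vertices and of the number of
edges leaving $S$. We also take his plan of excluding the paths in claim (7) below
and then applying Theorem~\ref{thm:tho} to a larger precolored set. Those paths,
and the device of choosing a color that makes an edge harmless, go back to
Thomassen~\cite{ThoSurf,ThoShort}. The induction follows the potential method of
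Kostochka and Yancey~\cite{KY}, and subtracting a packing number from the
potential is an idea of Liu and Postle~\cite{LP}.

The saving has two sources. First, a single cost function yields a general
principle, claim (4): after a cheap set has been colored, any one edge leaving it
may be ignored. Each reduction then consists of a greedy coloring and one
addition, and no critical subgraphs need to be analyzed. Second, a term counting
disjoint three-vertex paths removes the need for relaxations.

Section~\ref{sec:def} defines the potential and states the one theorem that we
quote. Section~\ref{sec:ext} contains the proof, and Section~\ref{sec:list}
adapts it to lists.

\section{Definitions}\label{sec:def}

Graphs are finite and simple. Let $G$ be a graph. For disjoint sets
$X,Y\subseteq V(G)$, let $e(X)$ be the number of edges of $G[X]$ and let $e(X,Y)$
be the number of edges between $X$ and $Y$. A \emph{coloring} of $X$ is a proper
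$3$-coloring of $G[X]$. We call $X$ \emph{connected} if it is non-empty and $G[X]$
is connected.

Let $S\subseteq V(G)$. A vertex outside $S$ is \emph{$S$-exposed} if it has a
neighbor in $S$. A set $X\subseteq V(G)\setminus S$ is \emph{attached to $S$} if
$S\cup X$ is connected. For any $X\subseteq V(G)\setminus S$, let $\tau_S(X)$ be
the maximum number of disjoint three-vertex paths formed by $S$-exposed vertices
of $X$. The \emph{potential} of $X$ is
\[
\rho_S(X)=162|X|-97e(X)-83e(S,X)-\tau_S(X).
\]

\begin{lemma}\label{lem:pot}
If $S,X,Y\subseteq V(G)$ are pairwise disjoint, then
\[
\rho_{S\cup X}(Y)\ge\rho_S(X\cup Y)-\rho_S(X)+13e(X,Y).
\]
\end{lemma}

\begin{proof}
At most $e(X,Y)$ vertices of $Y$ are $(S\cup X)$-exposed without being
$S$-exposed. Hence $\tau_{S\cup X}(Y)\le\tau_S(Y)+e(X,Y)$, and so
$\rho_{S\cup X}(Y)\ge\rho_S(Y)-84e(X,Y)$. Since
$\tau_S(X\cup Y)\ge\tau_S(X)+\tau_S(Y)$, we also have
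$\rho_S(Y)\ge\rho_S(X\cup Y)-\rho_S(X)+97e(X,Y)$.
\end{proof}

We quote Thomassen's $3$-list-coloring theorem~\cite{Tho3list,ThoShort} in the
following form. A proof is given in the four-page paper~\cite{ThoShort}.

\begin{theorem}\label{thm:tho}
Let $I$ be an independent set of vertices, all incident with the same face, in a
plane graph of girth at least five. If the vertices of $I$ have lists of two
colors and all other vertices have lists of three colors, then the graph can be
properly colored from these lists.
\end{theorem}

\begin{lemma}\label{lem:tho}
Let $S$ be a connected set in a planar graph $G$ of girth at least five. If no
vertex outside $S$ has two neighbors in $S$, and no two $S$-exposed vertices are
adjacent, then every coloring of $S$ extends to $G$.
\end{lemma}

\begin{proof}
Draw $G$ in the plane. Then $G[S]$ lies in one face of $G-S$, and all $S$-exposed
vertices are incident with that face. Forbid at each of them the color of its
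neighbor in $S$, and apply Theorem~\ref{thm:tho} to $G-S$.
\end{proof}

\section{Extending a coloring}\label{sec:ext}

\begin{theorem}\label{thm:ext}
Let $S$ be a connected set in a planar graph $G$ of girth at least five. If
$\rho_S(X)>-87$ for every set $X$ attached to $S$, then every coloring of $S$
extends to $G$.
\end{theorem}

\begin{proof}
Take a counterexample with $U=V(G)\setminus S$ as small as possible, and let
$\phi$ be a coloring of $S$ that does not extend. Unless another set is named,
``exposed'' and ``attached'' refer to $S$.

\claim{1}{The coloring $\phi$ extends to $S\cup X$ for every $X\subsetneq U$.
Every vertex of $U$ has degree at least three, and $U$ is attached.}
The first statement holds by minimality, applied to $G[S\cup X]$. The others
follow, because a vertex of degree at most two could be colored last, and a
component of $G$ disjoint from $S$ could be colored by Theorem~\ref{thm:tho}.
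This proves (1).
\medskip

Define the \emph{cost} of a set $X\subseteq U$ to be
\[
c(X)=\rho_S(X)-13e(X,U\setminus X).
\]
Thus $c(U)=\rho_S(U)>-87$. When $Y$ is added to $X$, the number of edges going to
the rest of $U$ drops by at most $e(X,Y)$. Lemma~\ref{lem:pot} therefore gives the
following.

\claim{2}{If $X,Y\subseteq U$ are disjoint, then
$\rho_{S\cup X}(Y)\ge c(X\cup Y)-c(X)$.}
We use this inequality in each of the next two claims.

\claim{3}{Every attached set $X$ other than $\emptyset$ and $U$ has positive
cost.}
To prove (3), let $X$ be a largest set violating it. By (1), $\phi$ extends to a
coloring of $S\cup X$, and that coloring does not extend to $G$. By minimality,
some set $Y$ attached to $S\cup X$ has $\rho_{S\cup X}(Y)\le-87$. Then
$Y\ne\emptyset$, the set $X\cup Y$ is attached, and $c(X\cup Y)\le-87$ by (2).
The choice of $X$ forces $X\cup Y=U$, contrary to $c(U)>-87$. This proves (3).

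\claim{4}{Let $Z$ be a non-empty attached set with $c(Z)\le87$, let
$W=U\setminus Z$, and let $\psi$ be a coloring of $S\cup Z$. Then
\begin{itemize}
\item[\rm(a)] $\rho_{S\cup Z}(Y)>-87$ for every $Y\subsetneq W$ attached to
$S\cup Z$,
\item[\rm(b)] $\psi$ extends to $G-v$ for every $v\in W$, and
\item[\rm(c)] if $c(Z)\le83$, then $\psi$ extends to $G-f$ for every edge $f$
between $Z$ and $W$.
\end{itemize}}
For $Y$ as in (a), claims (2) and (3) give
$\rho_{S\cup Z}(Y)\ge c(Z\cup Y)-c(Z)>-87$. Part (b) follows from (a) by
minimality. For (c), deleting $f$ lowers no value of $\rho_{S\cup Z}$ and creates
no new set attached to $S\cup Z$. It raises $\rho_{S\cup Z}(W)$ by at least $83$,
and before the deletion this value was at least $c(U)-c(Z)>-87-83$. Hence
minimality applies to $G-f$ and $S\cup Z$. This proves (4).
\medskip

Costs are easy to estimate. The degrees of the vertices of $X$ sum to
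$2e(X)+e(S,X)+e(X,U\setminus X)$, and so
\[
c(X)=\sum_{v\in X}(162-13\deg v)-71e(X)-70e(S,X)-\tau_S(X).
\]
Hence $c(X\cup Y)\le c(X)+c(Y)$ for disjoint $X$ and $Y$. Moreover, if
$v\in U\setminus X$ has $i$ neighbors in $X$ and $j$ neighbors in $S$, then
\[
c(X\cup\{v\})\le c(X)+123-71i-70j-13(\deg v-3).\tag{$*$}
\]
In particular, adding a vertex with a neighbor in $X$ raises the cost by at most
$52$, and by at most $39$ if its degree is at least four. If the vertex has a
second neighbor in $S\cup X$, then the cost drops by at least $18$.

A \emph{cluster} is the vertex set of a component, with at least two vertices, of
the subgraph induced by the exposed vertices.

\claim{5}{No vertex of $U$ has two neighbors in $S$. Every cluster induces a path
on two or three vertices and has cost at most $35$.}
Suppose that $v\in U$ has two neighbors in $S$. Then $c(\{v\})\le123-140<0$, so
$U=\{v\}$ by (3). But then $\rho_S(U)\le162-3\cdot83=-87$ by (1), a contradiction.
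Now let $A$ be a cluster. If $A=U$, then $G[U]$ has minimum degree at least two.
Thus $e(U)\ge|U|\ge5$ and $\rho_S(U)\le(162-97-83)|U|\le-90$, again a
contradiction. So $c(A)>0$ by (3). Building $A$ one vertex at a time, keeping it
connected, we get $c(A)\le53-18(|A|-1)$ from $(*)$. Hence $c(A)\le35$ and
$|A|\le3$. As $G$ has no triangles, this proves (5).
\medskip

Two consequences will be used without reference. First, if a vertex of
$U\setminus A$ has a neighbor in a cluster $A$, then it is not exposed, and by the
girth assumption it has only one neighbor in $A$. Second, $\phi$ can be extended
greedily to a cluster, starting at any of its vertices with any color that $\phi$
allows there.

\claim{6}{Every cluster contains a vertex of degree at least four and has cost at
most $22$.}
Suppose that a cluster $A$ induces a path $u_1\ldots u_k$ of vertices of degree
three. Let $x$ and $y$ be the neighbors of $u_1$ and $u_k$ in $U\setminus A$,
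respectively. They are distinct, and we may assume that $\deg x\ge\deg y$. Let
$Z=A\cup\{x\}$. Extend $\phi$ to a coloring $\psi$ of $S\cup Z$ in which $x$ has
the color of the neighbor of $u_1$ in $S$.

If $\deg x\ge4$, then $c(Z)\le35+39<83$, and $\psi$ extends to $G-u_ky$ by (4c).
Otherwise $\deg y=3$ and $c(Z)\le35+52=87$. Then $\psi$ extends to $G-y$ by (4b),
and after uncoloring $A$ we can color $y$. In both cases we obtain a coloring of
$G-A$ that agrees with $\psi$ on $S\cup\{x\}$. Now color $u_k,\ldots,u_1$ in this
order. Each sees at most two colors when its turn comes, so $\phi$ extends to $G$,
a contradiction. Thus $A$ has a vertex of degree at least four, and by $(*)$ the
estimate in (5) improves by $13$. This proves (6).

\claim{7}{Let $A$ be a cluster, and let $B$ be either empty or another cluster.
Then $G$ has no path $uxyw$ with $u\in A$, $x,y\in U\setminus(A\cup B)$ and
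$w\in S\cup B$.}
To prove (7), take a counterexample, with $B=\emptyset$ if possible. We first
check that $ux$ and $yw$ are the only edges between $\{x,y\}$ and $S\cup A\cup B$.
We know that $u$ is the only neighbor of $x$ in $S\cup A$. If $B=\emptyset$, then
$y$ is exposed, so it has one neighbor in $S$ and none in $A$. If
$B\ne\emptyset$, then by our choice no vertex of $U\setminus A$ has both a
neighbor in $A$ and an exposed neighbor outside $A$. Hence $x$ has no neighbor in
$B$, and $y$ is not exposed. So $w\in B$, and for the same reason $y$ has no
neighbor in $A$. As $y$ has only one neighbor in $B$, the check is complete. Note
also that no edge joins $A$ to $B$. Extend $\phi$ to $B$.

Suppose that $\deg x\ge4$. The set $Z=A\cup B\cup\{x\}$ has cost at most
$22+22+39=83$. Give $x$ the color of $w$, and color $A$ starting at $u$. By (4c)
this coloring extends to $G-xy$. Since $y$ is adjacent to $w$, its color differs
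from that of $x$. Thus $\phi$ extends to $G$, a contradiction.

Hence $\deg x=3$. The set $Z=A\cup B\cup\{x,y\}$ has cost at most
$22+22+52-18<83$, and the third neighbor $z$ of $x$ lies in $U\setminus Z$. Each
of the non-adjacent vertices $u$ and $y$ has just one neighbor in $S\cup B$, so we
can give them the same color. Then color $x$ and the rest of $A$. By (4c) this
coloring extends to $G-xz$. The three neighbors of $x$ use at most two colors, so
we can recolor $x$ to obtain a coloring of $G$ extending $\phi$. This
contradiction proves (7).

\claim{8}{Every cluster has exactly two vertices.}
Suppose that a cluster $A$ has three vertices. Let $W=U\setminus A$, and let $N$
be the set of vertices of $W$ with a neighbor in $A$. By the girth assumption, two
adjacent vertices of $N$ are joined to opposite ends of the path $G[A]$. Hence
$G[N]$ has no three-vertex path, for its ends would have a common neighbor in $A$,
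giving a $4$-cycle. By (7) with $B=\emptyset$, no edge joins $N$ to an exposed
vertex of $W$. Therefore $\tau_{S\cup A}(W)=\tau_S(W)\le\tau_S(U)-1$. By (6) we
have $e(A,W)\ge3$, and so
\begin{align*}
\rho_{S\cup A}(W)-\rho_S(U)&\ge-(3\cdot162-2\cdot97-3\cdot83)+(97-83)e(A,W)+1\\
&\ge-43+42+1=0.
\end{align*}
Together with (4a) for $Z=A$, this shows that $S\cup A$ satisfies the hypothesis
of the theorem. We extend $\phi$ to $A$, and then to $G$ by minimality. This
contradiction proves (8).
\medskip

Let $R$ be the union of all clusters. Then $S\cup R$ is connected and $\phi$
extends to it. By Lemma~\ref{lem:tho} applied to $S\cup R$, one of the following
two cases occurs.

In the first case, some $x\in U\setminus R$ has two neighbors in $S\cup R$. By
(5), one of them lies in a cluster $A$. The other cannot lie in $S\cup A$, so it
is an exposed vertex outside $A$. This contradicts (7) with $B=\emptyset$.

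In the second case, two adjacent vertices $x,y\in U\setminus R$ have neighbors
$u,w\in S\cup R$, respectively. Since $x,y\notin R$, they are not both exposed, so
we may assume that $u$ lies in a cluster $A$. By (8) and the girth assumption,
$w\notin A$. Thus $w$ lies in $S$ or in another cluster, and the path $uxyw$
contradicts (7).
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
Among the connected sets $S\supseteq V(C)$, choose one that minimizes
$p(S)=162|S|-97e(S)$, and let $H=G[S]$. If $X$ is attached to $S$, then
$\tau_S(X)\le e(S,X)$, and hence
\[
\rho_S(X)\ge162|X|-97e(X)-97e(S,X)=p(S\cup X)-p(S)\ge0.
\]
By Theorem~\ref{thm:ext}, every $3$-coloring of $H$ extends to $G$. In particular,
a $3$-coloring of $C$ that does not extend to $G$ does not extend to $H$. Euler's
formula and the girth assumption give $e(S)\le5|S|/3$, and so
\[
|S|/3\le p(S)\le p(V(C))\le65|V(C)|.
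\]
Thus $|V(H)|\le195|V(C)|$.
\end{proof}

\section{List-coloring}\label{sec:list}

The brevity of the proof does not come from the restriction to ordinary colorings.
Theorems~\ref{thm:ext} and~\ref{thm:all} remain true when each vertex $v$ is to be
colored from a list $L(v)$ of three colors. Choose the counterexample minimal over
all list assignments, so that (4) holds for each of them. Only the three steps
that repeat a color need to change.

In (6), choose two colors of $L(u_1)$ that $\phi$ allows at $u_1$, and give $x$ a
color different from both. Then $u_1$ can still be colored last. In the first case
of (7), let $a$ be the color of $w$ and choose a two-element set
$M\subseteq L(y)\setminus\{a\}$. Give $x$ a color outside $M$, and replace $L(y)$
by $M\cup\{a\}$ before applying (4c). Then $y$ receives a color from $M$. In the
second case of (7), at least two colors are available at each of $u$ and $y$.
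Either some color is available at both, or one of the available colors is not in
$L(x)$. Either way, $u$ and $y$ can be colored so that together they use at most
one color of $L(x)$, which is all that is needed to recolor $x$.

\end{document}
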